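\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cI}{\mathcal I}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fv}{\mathfrak v}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fg}{\mathfrak g}
\newcommand{\mot}{\mathrm m}
\newcommand{\uni}{\mathrm u}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\odd}{\mathrm{odd}}
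\newcommand{\ad}{\operatorname{ad}}
\newcommand{\eps}{\varepsilon}
\newcommand{\llangle}{\langle\!\langle}
\newcommand{\rrangle}{\rangle\!\rangle}

\begin{document}

\title[Multiple $T$-values and the operad of sequences]
{Multiple $T$-values and the operad of sequences:\\
an upper bound matching the Kaneko--Tsumura dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kaneko and Tsumura found by experiment that the spaces of multiple $T$-values have dimensions $1,0,1,1,2,2,4,5,9,10,19,23,42,49,\dots$, and left open the law behind these numbers. We give a law, in the form of a functional equation of Mahler type, and prove that it bounds the dimension from above in every weight. The bound reproduces their whole table. It is $O(1.52^n)$, while the earlier bounds grow like Fibonacci numbers. The proof identifies the motivic multiple $T$-values with the invariants of a subalgebra of the motivic Lie algebra of $\Z[1/2]$. We also bound the variant of level four, and show that every double zeta value is a linear combination of multiple $T$-values. We do not prove that the bounds are attained.
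\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

A family of periods usually comes with a table. One computes the numbers of a given weight to high precision, searches for linear relations, and records the dimension that is left. For multiple zeta values the table is Zagier's and its law is $d_n=d_{n-2}+d_{n-3}$. It is a theorem of Goncharov and of Terasoma that this law is an upper bound \cite{GonP,Ter,DG}. For the multiple $T$-values of Kaneko and Tsumura \cite{KT1} the table is
\[
1,\ 0,\ 1,\ 1,\ 2,\ 2,\ 4,\ 5,\ 9,\ 10,\ 19,\ 23,\ 42,\ 49 .
\]
They noticed that the Fibonacci recursion holds in even weights, and saw no pattern in odd weights. The problem we address is to find the law of this sequence and to prove the analogue of the theorem of Goncharov and Terasoma.

The answer is as follows. Let $u(s)$ be the power series with $u(0)=1$ and
\[
u(s)^2=s+\bigl(u(s^2)-s\bigr)\,\frac{(1+s)(1-3s+s^2)}{(1-s)(1-s-s^2)} .
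\]
We prove that the multiple $T$-values of weight $n$ span a $\Q$-vector space of dimension at most $D_n$, where
\[
\sum_{n\geq0}D_nt^n=\frac{1-t/u(t^2)}{1-t-t^2}.
\]
The first fourteen numbers $D_n$ are those of the table. In weight $13$, for instance, the bound is $49$, where the Fibonacci bound is $377$.

The usual tool for such questions is the co-action given by Goncharov's formula \cite{Gon}. The difficulty is that multiple $T$-values are not stable under it. We work with the dual action instead. G\'alvez-Carrillo, Kaufmann and Tonks \cite{GKT} explain Goncharov's co-product, for any alphabet, as the dual of composition in an operad of sequences, and Brown's derivations as the duals of the partial compositions. On the side of composition, the motivic Lie algebra acts on words by insertion, and the $T$-values correspond to a quotient of the space of words. The natural question is then which insertions descend to this quotient.

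There are two sources of such insertions. Every element of even weight descends, because of a symmetry of the alphabet. The generator of weight one descends as well, and acts by zero. These two facts force a large subalgebra to annihilate all $T$-values, and the functional equation computes its size.

We also prove a converse: a motivic alternating multiple zeta value is a linear combination of $T$-values if and only if it is annihilated by every insertion that acts by zero on the quotient. This bears on the expectation of Kaneko and Tsumura that all multiple zeta values are combinations of $T$-values. We prove that statement in depth two, and show that it holds in every weight in which our bound is attained.

Our results stop short of the equality $\dim=D_n$. For the real numbers, equality is a transcendence statement of the same nature as Zagier's conjecture. For their motivic versions, it is equivalent to the equality of two explicit Lie algebras, and we verify this only modulo brackets of length three.

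The paper is organized as follows. In \S\ref{sec:preface} we recall the two families of numbers and discuss what was known about them. In \S\ref{sec:operad} we write the motivic Galois action as operadic insertion and state the results on motives that we use. The Galois correspondence is Theorem \ref{thm:galois} in \S\ref{sec:stab}. The main result is Theorem \ref{thm:main} in \S\ref{sec:count}, and the growth rate is estimated in Proposition \ref{prop:growth}. Multiple zeta values are treated in \S\ref{sec:mzv}, and level four in \S\ref{sec:four}. An appendix collects the facts on free Lie algebras.

\subsection*{Notation}
All vector spaces are over $\Q$. Lie algebras are graded by positive weights and have finite dimensional graded pieces. For such a Lie algebra $\fg$ we write $\fg_\ev$ and $\fg_\odd$ for its parts of even and odd weight, and
\[
P_\fg(t)=\prod_{n\geq1}(1-t^n)^{-\dim\fg_n}
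\]
for the Hilbert series of its enveloping algebra. If $\fg$ acts on $M$, then $M^\fg$ is the subspace annihilated by $\fg$. In an iterated integral the leftmost form is integrated first.

\section{Preface: Two families of periods}\label{sec:preface}

We recall the two families that we will bound. Each is followed by a discussion of earlier work.

\subsection{Multiple $T$-values}
For positive integers $k_1,\dots,k_r$ with $k_r\geq2$, put
\begin{equation}
T(k_1,\dots,k_r)=2^r\sum_{\substack{0<m_1<\dots<m_r\\ m_j\equiv j\bmod 2}}
\frac1{m_1^{k_1}\cdots m_r^{k_r}} .
\end{equation}
The \emph{weight} is $k_1+\dots+k_r$. Expanding geometric series gives
\begin{equation}\label{eq:integral}
T(k_1,\dots,k_r)=\int_0^1\omega_1\omega_0^{k_1-1}\cdots\omega_1\omega_0^{k_r-1},
\qquad \omega_0=\frac{dt}t,\quad\omega_1=\frac{2\,dt}{1-t^2}.
\end{equation}
Let $\cT_n\subset\R$ be the span of the values of weight $n$, with $\cT_0=\Q$. The table in the introduction lists the conjectural dimensions of $\cT_0,\dots,\cT_{13}$ from \cite{KT1}.

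\subsubsection{Discussion}
Multiple $T$-values are linear combinations of alternating multiple zeta values. By Deligne and Goncharov \cite{DG}, $\dim\cT_n$ is therefore at most the coefficient of $t^n$ in $1/(1-t-t^2)$. Xu and Zhao lowered this by one for a larger family that contains the $T$-values \cite{XZ1}. We know of no earlier proof of a bound with a smaller exponential growth rate. We make no claim that a recursion fitting the table has not been guessed before.

The motivic method has been very effective for families that are stable under the co-action. Examples are the Galois descents of Glanois \cite{Gla} and the work of Murakami and of Charlton on Hoffman's $t$-values \cite{Mur,Cha}. It has also been used to decide whether individual $T$-values are multiple zeta values; see \cite{XZ2} and the references there. Such descents are governed by ideals of the motivic Lie algebra. The space of all $T$-values is governed by a subalgebra that is not an ideal, see Remark \ref{rmk:notstable}.

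\subsection{The variant of level four}
In \cite{KT2}, Kaneko and Tsumura study the numbers
\begin{equation}\label{eq:four}
\widetilde T(k_1,\dots,k_r)=\int_0^1\widetilde\omega_1\omega_0^{k_1-1}\cdots\widetilde\omega_1\omega_0^{k_r-1},
\qquad\widetilde\omega_1=\frac{2\,dt}{1+t^2},
\end{equation}
for arbitrary positive integers $k_j$. Let $\widetilde\cT_n$ be the span of those of weight $n$. The experimental dimensions begin with $1,1,2,3,6,8,16,22,44,59$.

\subsubsection{Discussion}
Here the general bound of \cite{DG} is $2^n$. The substitution $t\mapsto it$ turns \eqref{eq:four}, up to a power of $i$, into the integral \eqref{eq:integral} taken from $0$ to $i$. The two families thus use the same curve and the same forms, and differ only in the endpoint.

\section{From the operad of sequences to the Galois action}\label{sec:operad}

This section contains no new results. We first describe insertion of sequences, following \cite{GKT}. We then state the motivic theorems that we need and translate them into that language.

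\subsection{Insertion}
Let $S$ be a finite alphabet, contained in a set $\overline S$ of possible endpoints. The sequences $(s_0;s_1,\dots,s_n;s_{n+1})$ are the simplices of the nerve of the contractible groupoid on $\overline S$, and they form a colored operad. A partial composition replaces the link from $s_j$ to $s_{j+1}$ by a sequence that begins with $s_j$ and ends with $s_{j+1}$. The dual of the total composition is Goncharov's co-product \cite{GKT}.

Fix a starting point $0\in S$ and an endpoint $q\in\overline S$. We identify $(0;s_1,\dots,s_n;q)$, for $s_j\in S$, with the word $e_{s_1}\cdots e_{s_n}$ in
\[
\Pi=\Q\llangle e_s: s\in S\rrangle .
\]
Given a family $\psi=(\psi_{pp'})_{p,p'\in\overline S}$ of elements of $\Pi$, the sum of the partial compositions is the operator
\begin{equation}\label{eq:insert}
\psi\cdot(e_{s_1}\cdots e_{s_n})
=\sum_{j=0}^n e_{s_1}\cdots e_{s_j}\,\psi_{s_js_{j+1}}\,e_{s_{j+1}}\cdots e_{s_n},
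\qquad s_0=0,\ s_{n+1}=q.
\end{equation}
We call $\psi$ \emph{additive} if $\psi_{pp'}+\psi_{p'p''}=\psi_{pp''}$ for all $p,p',p''$. In that case $\psi_{pp}=0$ and $\psi_{pp'}=-\psi_{p'p}$.

\begin{lem}\label{lem:derivation}
Let $\psi$ be additive, and let $\delta_\psi$ be the continuous derivation of $\Pi$ with $\delta_\psi(e_s)=[\psi_{0s},e_s]$. Then
\begin{equation}\label{eq:derivation}
\psi\cdot f=\delta_\psi(f)+f\,\psi_{0q}.
\end{equation}
\end{lem}

\begin{proof}
Substitute $\psi_{s_js_{j+1}}=\psi_{0s_{j+1}}-\psi_{0s_j}$ in \eqref{eq:insert}. Each letter $e_s$ receives $\psi_{0s}$ on its left and $-\psi_{0s}$ on its right. The remaining terms are $-\psi_{00}f=0$ and $f\psi_{0q}$.
\end{proof}

\subsection{The motivic input}
From now on $S=\{0,1,-1\}$ and $X=\mathbb P^1\setminus(S\cup\{\infty\})$. Until \S\ref{sec:four} we take $\overline S=S\cup\{\infty\}$ and $q=1$. As tangential base points we use the vectors
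\begin{equation}\label{eq:tangent}
1\ \text{ at }0,\qquad -2\ \text{ at }1,\qquad 2\ \text{ at }-1,
\end{equation}
and at $\infty$ the image of the first under $t\mapsto-1/t$. All of these are defined over $\Z[1/2]$. The factor $2$ has no effect on convergent integrals, and it simplifies the formulas in weight one.

Let $U$ be the pro-unipotent radical of the de Rham Galois group of the category of mixed Tate motives over $\Z[1/2]$, and let $\fu$ be its graded Lie algebra. An element of $\fu_n$ is a linear form on $\cO(U)_n$ that vanishes on products. The symbol $I(p;s_1,\dots,s_n;p')$ stands for the iterated integral of the forms $dt/(t-s_j)$ from $p$ to $p'$.

\begin{thm}[{\cite{DG,Gon}; see also \cite{Del,Bro,Gla}}]\label{thm:input}\mbox{}
\begin{enumerate}
\item The Lie algebra $\fu$ is free on generators $\sigma_1,\sigma_3,\sigma_5,\dots$, one in each odd weight.

\item The real effective motivic periods over $\Z[1/2]$ form a graded algebra $\cH$, with an action of $U$ and a period homomorphism to $\R$. The element $\zeta^\mot(2)$ is invariant, $\cH/\zeta^\mot(2)\cH=\cO(U)$, and there is an equivariant isomorphism of graded algebras
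\[
\cH\cong\cO(U)\otimes\Q[\zeta^\mot(2)].
\]
The motivic multiple zeta values are annihilated by the ideal of $\fu$ generated by $\sigma_1$.

\item For $p,p'\in\overline S$ and a word $w$ of length $n$ in $S$ there are elements $I^\uni(p;w;p')\in\cO(U)_n$. They satisfy the shuffle and path composition formulas, and are functorial for automorphisms of $X$. The elements $I^\uni(0;w;1)$ lift to elements $I^\mot(0;w;1)\in\cH_n$, which satisfy the shuffle formula and whose periods are the regularized integrals along $[0,1]$. The action of $U$ on the de Rham paths from $0$ to $1$, and on the $I^\mot(0;w;1)$, is given by Goncharov's formula.

\item One has $I^\uni(p;s;p')=\log(p'-s)-\log(p-s)$ for $p,p',s\in S$. Here logarithms are taken in $\Z[1/2]^\times\otimes\Q$, and a vanishing difference is replaced by the tangent vector at $s$. For $n\geq1$, the element $I^\uni(0;1,0^{2n};1)$ pairs non-trivially with $\sigma_{2n+1}$, and
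\[
I^\uni(0;-1,0^{2n};1)=(2^{-2n}-1)\,I^\uni(0;1,0^{2n};1).
\]
\end{enumerate}
\end{thm}

\subsection{The infinitesimal structure}
We write $\partial_x$ for the derivation of $\cH$ defined by $x\in\fu$, and set
\[
\psi_{pp'}(x)=\sum_w\langle x,I^\uni(p;w;p')\rangle\,e_w,
\qquad
\Phi=\sum_wI^\mot(0;w;1)\,e_w .
\]
We abbreviate $\psi(x)\cdot f$ to $x\cdot f$ and $\delta_{\psi(x)}$ to $\delta_x$. Put
\[
e_\infty=-e_0-e_1-e_{-1},\qquad\eps=e_1+e_{-1}.
\]
An automorphism $g$ of $X$ acts on $\Pi$ by the algebra automorphism $g_*e_p=e_{g(p)}$.

\begin{prop}\label{prop:action}
Let $x\in\fu_n$.
\begin{enumerate}
\item The $\psi_{pp'}(x)$ are Lie polynomials of degree $n$, and form an additive family.
\item The rule $f\mapsto x\cdot f$ is an action of $\fu$ on $\Pi$, and $\partial_x\Phi=x\cdot\Phi$.
\item If $n\geq2$ and $g$ is an automorphism of $X$, then $g_*\psi_{pp'}(x)=\psi_{g(p)g(p')}(x)$.
\item If $\langle\sigma_1,\log2\rangle=1$, then $\psi_{01}(\sigma_1)=\psi_{0,-1}(\sigma_1)=\eps$.
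\end{enumerate}
\end{prop}

\begin{proof}
Since $x$ vanishes on products, the shuffle formula and the path composition formula give (1). For the same reason, $x$ detects only those terms of Goncharov's formula in which a single block of letters is cut out. These terms are dual to the partial compositions \eqref{eq:insert}. This gives (2), where we fix the sign of the bracket of $\fu$ so as to have a left action on $\Pi$.

Rescaling a tangent vector changes an iterated integral of length at least two by products. So for $n\geq2$ the $\psi_{pp'}(x)$ do not depend on the tangent vectors, and (3) is functoriality. Finally, by \eqref{eq:tangent} the element $I^\uni(0;s;\pm1)$ is $0$ for $s=0$ and $\log2$ for $s=1,-1$. This is (4).
\end{proof}

\section{The insertions that descend to $T$-values}\label{sec:stab}

We now realize the $T$-values by a quotient of $\Pi$. We show that the even part of $\fu$ acts on this quotient, and then identify the motivic $T$-values as a ring of invariants.

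\subsection{The quotient}
Let $\cI\subset\Pi$ be the closed two-sided ideal generated by $\eps$. We identify $\Pi/\cI$ with $\Q\llangle a,b\rrangle$ by
\begin{equation}
e_0\mapsto a,\qquad e_\infty\mapsto-a,\qquad e_1\mapsto b,\qquad e_{-1}\mapsto-b,
\end{equation}
and write $\overline f$ for the image of $f$. The form paired with $b$ is
\[
\frac{dt}{t-1}-\frac{dt}{t+1}=-\omega_1 .
\]

\begin{df}
The \emph{motivic multiple $T$-value} $T^\mot(k_1,\dots,k_r)$ is $(-1)^r$ times the coefficient of $ba^{k_1-1}\cdots ba^{k_r-1}$ in $\overline\Phi$, for $k_r\geq2$. We let $\cT^\mot\subset\cH$ be the span of these elements and of $1$.
\end{df}

By \eqref{eq:integral}, the period map sends $\cT^\mot_n$ onto $\cT_n$. The series $\overline\Phi$ is group-like, and its coefficients of $a$ and $b$ vanish by \eqref{eq:tangent}. The usual shuffle regularization therefore shows that $\cT^\mot$ is the span of \emph{all} coefficients of $\overline\Phi$. In particular it is a subalgebra.

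\begin{df}
Set
\[
\fn=\{x\in\fu: x\cdot\cI\subset\cI\},\qquad
\fk=\{x\in\fu: x\cdot\Pi\subset\cI\}.
\]
\end{df}

Thus $\fn$ is a graded subalgebra that acts on $\Pi/\cI$. The kernel of this action is $\fk$, which is therefore a graded ideal of $\fn$.

\begin{lem}\label{lem:criterion}
A homogeneous element $x\in\fu$ lies in $\fk$ if and only if $\overline{\psi_{01}(x)}=0$. In particular $\sigma_1\in\fk$.
\end{lem}

\begin{proof}
The condition is necessary, since $\psi_{01}(x)=x\cdot1$. Conversely, suppose that $\psi_{01}(x)\in\cI$. Let $h(t)=-t$. Then $h_*$ fixes $\eps$, and $\psi_{0,-1}(x)=h_*\psi_{01}(x)$ by parts (3) and (4) of Proposition \ref{prop:action}. Hence $\psi_{0s}(x)\in\cI$ for all $s\in S$. It follows that $\delta_x(\Pi)\subset\cI$, and \eqref{eq:derivation} gives $x\in\fk$. The last statement holds because $\psi_{01}(\sigma_1)$ is a multiple of $\eps$.
\end{proof}

\subsection{Parity}
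Consider the automorphism $g(t)=-1/t$ of $X$. It exchanges $0$ with $\infty$, and $1$ with $-1$. So $g_*$ fixes $\eps$, and it acts on $\Pi/\cI$ by $a\mapsto-a$ and $b\mapsto-b$. In other words,
\begin{equation}\label{eq:antipode}
\overline{g_*f}=(-1)^n\,\overline f\qquad\text{for $f$ homogeneous of degree $n$.}
\end{equation}

\begin{prop}\label{prop:parity}
One has $\fu_\ev\subset\fn$.
\end{prop}

\begin{proof}
Let $x$ have even weight $n$, and write $\psi=\psi(x)$. By Proposition \ref{prop:action},
\[
g_*\psi_{-1,1}=\psi_{1,-1}=-\psi_{-1,1}.
\]
Comparing this with \eqref{eq:antipode} gives $\overline{\psi_{-1,1}}=0$. Now $\delta_x(\eps)=[\psi_{01},e_1]+[\psi_{0,-1},e_{-1}]$, so that
\[
\overline{\delta_x(\eps)}=[\,\overline{\psi_{01}}-\overline{\psi_{0,-1}},\,b\,]
=[\,\overline{\psi_{-1,1}},\,b\,]=0 .
\]
Therefore the derivation $\delta_x$ preserves $\cI$. So does right multiplication by $\psi_{01}$, and we conclude by \eqref{eq:derivation}.
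\end{proof}

\begin{rmk}
The argument is a relative of the classical parity theorems for multiple zeta values, and it has a geometric reading that we will not use. The even part of $\fu$ is the part fixed by complex conjugation. The involution $t\mapsto-1/\bar t$ acts freely on $X(\mathbb C)$, and the quotient is a real projective plane with two punctures. Its fundamental group is free of rank two, and $a,b$ correspond to a basis of its rational homology.
\end{rmk}

\subsection{The Galois correspondence}

\begin{thm}\label{thm:galois}
The motivic multiple $T$-values span exactly the invariants of $\fk$, that is, $\cT^\mot=\cH^{\fk}$.
\end{thm}

\begin{proof}
If $x\in\fk$, then $\partial_x\overline\Phi=\overline{x\cdot\Phi}=0$. Hence $\cT^\mot\subset\cH^\fk$.

We next show that the image of $\cT^\mot$ in $\cO(U)$ is all of $\cO(U)^\fk$. The image is a graded subalgebra. By Appendix \ref{app}\,(3), it suffices to check that the differentials of its elements at $1\in U$ span the graded dual of $\fu/\fk$. The coefficient of a word $w$ in $\overline\Phi$ has as its differential the linear form
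\[
x\longmapsto\text{the coefficient of $w$ in }\overline{\psi_{01}(x)} .
\]
By Lemma \ref{lem:criterion} the common kernel of these forms is $\fk$, as required.

Since $\fu_1\subset\fk$ and $\fu_2=0$, the algebra $\cO(U)^\fk$ vanishes in weight two. So $T^\mot(2)$ is a multiple of $\zeta^\mot(2)$. It is a non-zero multiple, because $T(2)=\pi^2/4$. Thus $\zeta^\mot(2)\in\cT^\mot$.

Finally let $f\in\cH_n^\fk$. Choose $T\in\cT_n^\mot$ with the same image in $\cO(U)$. Then $f-T=\zeta^\mot(2)f'$ with $f'\in\cH_{n-2}$. As $\zeta^\mot(2)$ is invariant and is not a zero divisor, $f'$ lies in $\cH^\fk$. By induction on the weight $f'\in\cT^\mot$, and hence $f\in\cT^\mot$.
\end{proof}

\section{From the stabilizer to the dimensions}\label{sec:count}

The results of \S\ref{sec:stab} force a certain subalgebra $\fk_0$ into $\fk$. Here we compute its Hilbert series and deduce the main theorem. The computation uses only the freeness of $\fu$.

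\subsection{The forced part of the stabilizer}

\begin{df}
Let $\fu'\subset\fu$ be the subalgebra generated by $\fu_\ev$ and $\sigma_1$. Let $\fk_0$ be the ideal \emph{of $\fu'$} generated by $\sigma_1$.
\end{df}

\begin{lem}\label{lem:forced}
One has $\fu'\subset\fn$ and $\fk_0\subset\fk$.
\end{lem}

\begin{proof}
By Proposition \ref{prop:parity} and Lemma \ref{lem:criterion}, the subalgebra $\fn$ contains the generators of $\fu'$. Hence $\fk\cap\fu'$ is an ideal of $\fu'$, and it contains $\sigma_1$.
\end{proof}

The size of $\fu'$ is determined by the fact that it has the same even part as $\fu$. The next lemma expresses this in terms of Hilbert series.

\begin{lem}\label{lem:even}
For any graded Lie algebra $\fg$, the series $P_\fg(t)P_\fg(-t)/P_\fg(t^2)$ depends only on the dimensions of the even graded pieces of $\fg$.
\end{lem}

\begin{proof}
A basis element of odd weight $n$ contributes the factor
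\[
\frac{1-t^{2n}}{(1-t^n)(1+t^n)}=1.\qedhere
\]
\end{proof}

\begin{prop}\label{prop:hilbert}
There is a unique $u\in\Q[[s]]$ with $u(0)=1$ and
\begin{equation}\label{eq:mahler}
u(s)^2=s+\bigl(u(s^2)-s\bigr)\,Q(s),\qquad
Q(s)=\frac{(1+s)(1-3s+s^2)}{(1-s)(1-s-s^2)} .
\end{equation}
The series $1-u$ has non-negative coefficients, and
\begin{equation}\label{eq:hilbert}
P_{\fu'}(t)=\frac1{u(t^2)-t},\qquad
P_{\fu'/\fk_0}(t)=\frac1{u(t^2)},\qquad
P_{\fk_0}(t)=\frac{u(t^2)}{u(t^2)-t}.
\end{equation}
\end{prop}

\begin{proof}
Write $u=\sum u_ns^n$. For $n\geq1$, comparing coefficients of $s^n$ in \eqref{eq:mahler} expresses $2u_n$ in terms of $u_0,\dots,u_{n-1}$. This proves existence and uniqueness.

The Lie algebra $\fu'$ is generated by $\sigma_1$ and by homogeneous elements of even weight. Extract a minimal generating set from these. It consists of $\sigma_1$ and a set $Z$ of elements of even weight, and by Appendix \ref{app}\,(1) it generates $\fu'$ freely. Consequently $\fu'/\fk_0$ is free on $Z$.

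Let $z(t^2)$ count the elements of $Z$ by weight. By Appendix \ref{app}\,(2), the formulas \eqref{eq:hilbert} hold with $1-z$ in place of $u$. It remains to show that $1-z$ satisfies \eqref{eq:mahler}.

By Theorem \ref{thm:input}\,(1),
\begin{equation}\label{eq:Pu}
P_\fu(t)=\frac1{1-t-t^3-t^5-\cdots}=\frac{1-t^2}{1-t-t^2}.
\end{equation}
Since $\fu_\ev\subset\fu'\subset\fu$, Lemma \ref{lem:even} gives the same series for $\fu'$ and for $\fu$. With $s=t^2$, this equality reads
\[
\frac{1-z(s^2)-s}{(1-z(s))^2-s}
=\frac{(1-s)^2}{1-3s+s^2}\cdot\frac{1-s-s^2}{1-s^2}
=\frac1{Q(s)} .
\]
This is \eqref{eq:mahler} for $1-z$.
\end{proof}

\subsection{The bound}

\begin{thm}\label{thm:main}
Let $u$ be the solution of \eqref{eq:mahler}, and define $D_n$ by
\begin{equation}\label{eq:main}
\sum_{n\geq0}D_nt^n=\frac{1-t/u(t^2)}{1-t-t^2}.
\end{equation}
Then for every $n\geq0$,
\[
\dim\cT_n\ \leq\ \dim\cT_n^\mot\ \leq\ D_n=\dim\cH_n^{\fk_0}.
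\]
Moreover $D_n=D_{n-1}+D_{n-2}$ for all even $n\geq2$. The equality $\dim\cT^\mot_n=D_n$ holds for all $n$ if and only if $\fk=\fk_0$.
\end{thm}

\begin{proof}
By Theorem \ref{thm:galois} and Lemma \ref{lem:forced}, we have $\cT^\mot=\cH^\fk\subset\cH^{\fk_0}$. By Theorem \ref{thm:input}\,(2) and Appendix \ref{app}\,(3), the invariants of a graded subalgebra $\fl\subset\fu$ in $\cH$ have Hilbert series
\[
\frac{P_\fu(t)}{(1-t^2)P_\fl(t)}=\frac1{(1-t-t^2)P_\fl(t)} .
\]
For $\fl=\fk_0$ this is \eqref{eq:main}, by \eqref{eq:hilbert}. For $\fl=\fk$ it is the same series if and only if $P_\fk=P_{\fk_0}$, that is, $\fk=\fk_0$. The recursion in even weights holds because $t/u(t^2)$ is an odd series.
\end{proof}

\begin{ex}
Solving \eqref{eq:mahler} gives
\begin{align*}
u&=1-s^2-s^3-3s^4-4s^5-8s^6-13s^7-26s^8-\cdots,\\
1/u&=1+s^2+s^3+4s^4+6s^5+16s^6+30s^7+72s^8+\cdots.
\end{align*}
In weight $2k+1$, the number $D_{2k+1}$ is $D_{2k}+D_{2k-1}$ minus the coefficient of $s^k$ in $1/u$. We obtain:
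\[
\begin{array}{c|*{18}{c}}
n&0&1&2&3&4&5&6&7&8&9&10&11&12&13&14&15&16&17\\ \hline
D_n&1&0&1&1&2&2&4&5&9&10&19&23&42&49&91&110&201&239
\end{array}
\]
The entries for $n\leq13$ are the table of \cite{KT1}. The corrections in weights $1$ and $5$ come from the elements $\sigma_1$ and $[[\sigma_1,\sigma_3],\sigma_1]$ of $\fk_0$.
\end{ex}

\subsection{Growth}
The denominator of \eqref{eq:main} vanishes at $t=1/\varphi$, where $\varphi$ is the golden ratio. It turns out that the numerator vanishes there too.

\begin{prop}\label{prop:growth}
One has
\[
\limsup_{n\to\infty}D_n^{1/n}\leq\sqrt{\frac{1+\sqrt{13}}2}=1.517\ldots
\]
In particular $\dim\cT_n=O(1.52^n)$.
\end{prop}

\begin{proof}
Put $s_0=\varphi^{-2}$ and $s_1=(\sqrt{13}-1)/6$, so that $s_0<s_1<1/\varphi$. Write $u=1-z$. By \eqref{eq:hilbert}, the series $1/u(t^2)$ is dominated coefficientwise by $P_\fu(t)$. Hence $z$ converges for $|s|<s_0$, and $z<1$ on $[0,s_0)$. It follows that the right hand side $N(s)$ of \eqref{eq:mahler} is holomorphic for $|s|<1/\varphi$.

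We claim that $N>0$ on $[0,s_1)$. On $[0,s_0)$ we have $N=u^2>0$. On $[s_0,s_1)$ we have $Q(s)\leq0$ and $u(s^2)\leq1$, so that
\[
N(s)\ \geq\ s+(1-s)Q(s)=\frac{1-s-3s^2}{1-s-s^2}>0 .
\]
Therefore $u=\sqrt N$ continues analytically along $[0,s_1)$ and stays positive.

Since $z$ has non-negative coefficients, Pringsheim's theorem shows that it converges for $|s|<s_1$. On this disc $|z(s)|\leq z(|s|)<1$. So the numerator of \eqref{eq:main} is holomorphic for $|t|<\sqrt{s_1}$.

The only zero of $1-t-t^2$ in that disc is the simple zero $1/\varphi$. As $Q(s_0)=0$, we have $u(s_0)=\sqrt{s_0}=1/\varphi$, and the numerator vanishes at this point. Hence \eqref{eq:main} has radius of convergence at least $\sqrt{s_1}$, and $1/s_1=(1+\sqrt{13})/2$.
\end{proof}

\section{Multiple zeta values among the $T$-values}\label{sec:mzv}

Kaneko and Tsumura expect every multiple zeta value to be a linear combination of multiple $T$-values \cite{KT1}. We first relate this to the dimensions. We then determine $\fk$ modulo brackets of length three, which proves the expectation in depth two.

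\subsection{Weights in which the bound is attained}

\begin{cor}\label{cor:conditional}
If $\dim\cT^\mot_n=D_n$, and in particular if $\dim\cT_n=D_n$, then every multiple zeta value of weight $n$ lies in $\cT_n$.
\end{cor}

\begin{proof}
The hypothesis gives $\cT_n^\mot=\cH_n^{\fk_0}$. The subalgebra $\fk_0$ is contained in the ideal of $\fu$ generated by $\sigma_1$, and this ideal annihilates the motivic multiple zeta values.
\end{proof}

\subsection{Depth two}
The \emph{depth} of a word is its number of letters different from $e_0$, or from $a$. We write $\Gamma_3=[\fu,[\fu,\fu]]$. Since $\fu_\ev\subset[\fu,\fu]$, we have $\fk_0\subset\Q\sigma_1+\Gamma_3$. We show that the same is true of $\fk$, by a $2$-adic argument in the spirit of \cite{Del}.

\begin{prop}\label{prop:depthtwo}
One has $\fk\subset\Q\sigma_1+\Gamma_3$.
\end{prop}

\begin{proof}
Write $x_n=\sigma_{2n+1}$ and $\psi_n=\psi_{01}(x_n)$ for $n\geq0$. The Lie polynomial $\psi_n$ has no term of depth zero, and its part of depth one is
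\[
\ad(e_0)^{2n}(\alpha_ne_1+\beta_ne_{-1})
\]
for some $\alpha_n,\beta_n\in\Q$. By Theorem \ref{thm:input}\,(4) and Proposition \ref{prop:action}\,(4), we can rescale $x_n$ so that $\alpha_n+\beta_n=1$. Then $\lambda_n=\alpha_n-\beta_n$ is given by
\[
\lambda_0=0,\qquad\lambda_n=2^{2n+1}-1\equiv-1\pmod 8\quad(n\geq1).
\]
By \eqref{eq:derivation} each $x_n$ raises the depth by at least one. So a bracket of $k$ generators raises it by at least $k$.

Let $x\in\fk$ be homogeneous of weight at least $2$. If the weight is $2n+1$, then $x\equiv c\,x_n$ modulo $\Gamma_3$ for some $c\in\Q$. The part of depth one of $\overline{\psi_{01}(x)}$ is $c\lambda_n\ad(a)^{2n}b$, and hence $c=0$.

Suppose now that the weight is $2N+2$. Write
\[
x\equiv\sum_{\substack{m+n=N\\ m<n}}c_{mn}[x_m,x_n]\pmod{\Gamma_3},
\]
and extend $c_{mn}$ antisymmetrically. If these coefficients are not all zero, we may assume that they are integers and not all even. Modulo depth three,
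\[
\psi_{01}(x)\equiv\sum_{m+n=N}c_{mn}\;x_m\cdot\psi_n .
\]

Identify $(\ad(a)^jb)(\ad(a)^kb)$ with the monomial $y_1^jy_2^k$ in commuting variables; these products are linearly independent. Both $\delta_{x_m}(e_1)$ and $\delta_{x_m}(e_{-1})$ are sent in $\Pi/\cI$ to $\lambda_m[\ad(a)^{2m}b,b]$, up to terms of higher depth. By \eqref{eq:derivation}, the part of depth two of $\overline{x_m\cdot\psi_n}$ is therefore
\[
\lambda_m(y_1+y_2)^{2n}(y_1^{2m}-y_2^{2m})+\lambda_m\lambda_n\,y_1^{2n}y_2^{2m}.
\]
Put $y_3=-y_1-y_2$ and $c=c_{N0}$, and let
\[
f(y_1,y_2)=\sum_{m,n\geq1}c_{mn}\,y_1^{2m}y_2^{2n},\qquad
C=f(y_1,y_2)+f(y_2,y_3)+f(y_3,y_1).
\]
The polynomial $f$ is antisymmetric and even in each variable. Reducing the equation $\overline{\psi_{01}(x)}=0$ in depth two modulo $8$ gives
\begin{equation}\label{eq:mod8}
C-2f(y_1,y_2)\equiv c\,(y_1^{2N}-y_2^{2N})\pmod 8 .
\end{equation}

The cyclic permutation of $y_1,y_2,y_3$ is an automorphism of $\Z[y_1,y_2]$ that fixes $C$. Summing \eqref{eq:mod8} over its three powers gives $3C-2C\equiv0$. Hence
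\[
2f+c\,(y_1^{2N}-y_2^{2N})\equiv0\pmod 8 .
\]
Since $f$ is divisible by $y_1y_2$, this forces $c$ and all coefficients of $f$ to be even, a contradiction. So $x\in\Gamma_3$.
\end{proof}\begin{thm}\label{thm:double}
Every double zeta value $\zeta(k_1,k_2)$ is a $\Q$-linear combination of multiple $T$-values of weight $k_1+k_2$. The same holds for the motivic versions.
\end{thm}

\begin{proof}
The element $\zeta^\mot(k_1,k_2)$ is the coefficient in $\Phi$ of a word of depth two. For $x\in\Gamma_3$, the series $\partial_x\Phi=x\cdot\Phi$ has only terms of depth at least three. So $\zeta^\mot(k_1,k_2)$ is annihilated by $\Gamma_3$, and it is also annihilated by $\sigma_1$. By Proposition \ref{prop:depthtwo} it lies in $\cH^\fk$, which is $\cT^\mot$ by Theorem \ref{thm:galois}.
\end{proof}

\begin{rmk}\label{rmk:notstable}
Proposition \ref{prop:depthtwo} shows that $[\sigma_1,\sigma_3]\notin\fk$, although $\sigma_1\in\fk$. So $\fk$ is not an ideal of $\fu$. Concretely, some $T\in\cT^\mot_4$ is not annihilated by this bracket. Then $\partial_{\sigma_3}T$ is a non-zero multiple of the motivic logarithm of $2$, whereas $\cT_1^\mot=0$. Thus $\cT^\mot$ is not stable under the co-action.
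\end{rmk}

\section{Level four}\label{sec:four}

We now move the endpoint to $q=i$. This point is fixed by the involution $g$ of \S\ref{sec:stab}, and that produces further elements of the stabilizer.

\subsection{The setting}
We use the version of Theorem \ref{thm:input} over $\Z[i,1/2]$, see \cite{DG,Del,Gla}. The motivic Lie algebra $\fv$ is free on one generator in each weight $n\geq1$, so that
\[
P_\fv(t)=\frac{1-t}{1-2t}.
\]
As a $\fv$-module, the algebra $\widetilde\cH$ of effective motivic periods is the graded dual of the enveloping algebra of $\fv$, tensored with a polynomial ring on the invariant element $(2\pi i)^\mot$ of weight one. Base change gives a surjection $\pi\colon\fv\to\fu$, which is an isomorphism in weight one. For $p,p'\in S\cup\{\infty\}$ we have $\psi_{pp'}(x)=\psi_{pp'}(\pi x)$.

We add the ordinary base point $i$ to $\overline S$. By Lemma \ref{lem:derivation}, the action of $\fv$ on the paths from $0$ to $i$ is
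\begin{equation}\label{eq:actionfour}
x\cdot f=\delta_{\pi x}(f)+f\,\psi_{0i}(x).
\end{equation}
Let $\widetilde\Phi$ be the generating series of the motivic iterated integrals from $0$ to $i$. Up to powers of $i$, the numbers \eqref{eq:four} are periods of coefficients of the image of $\widetilde\Phi$ modulo $\cI$.

Put $\fv'=\pi^{-1}(\fu')$. By Lemma \ref{lem:forced} and \eqref{eq:actionfour}, this subalgebra acts on $\Pi/\cI$. Let $\widetilde\fk\subset\fv'$ be the kernel of the action. As in Theorem \ref{thm:galois}, it annihilates the coefficients just mentioned.

\begin{lem}\label{lem:four}
One has $\fv'_\odd\subset\widetilde\fk$.
\end{lem}

\begin{proof}
Modulo torsion, $\log i=0$ and $\log(1\pm i)=\frac12\log2$. So for $x$ of weight one, $\psi_{0i}(x)$ is a multiple of $\eps$. Since also $\delta_{\sigma_1}(\Pi)\subset\cI$, we get $\fv_1\subset\widetilde\fk$.

Next let $x\in\ker\pi$ have odd weight, which is then at least $3$. We have $\delta_{\pi x}=0$ and $\psi_{0\infty}(x)=0$. As $g(0)=\infty$ and $g(i)=i$, functoriality and additivity give
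\[
g_*\psi_{0i}(x)=\psi_{\infty i}(x)=\psi_{0i}(x).
\]
By \eqref{eq:antipode} it follows that $\psi_{0i}(x)\in\cI$, and so $x\in\widetilde\fk$.

Finally, $\pi(\widetilde\fk)$ is an ideal of $\fu'$ that contains $\sigma_1$, and hence contains $\fk_0$. The quotient $\fu'/\fk_0$ is concentrated in even weights, so $\fu'_\odd\subset\pi(\widetilde\fk)$. Therefore every element of $\fv'_\odd$ is the sum of an element of $\widetilde\fk$ and an odd element of $\ker\pi$.
\end{proof}

\subsection{The bound}

\begin{thm}\label{thm:four}
With $u$ as in \eqref{eq:mahler}, put
\[
R(t)=\frac{(1+t)(1-2t)\bigl(u(t^2)-t\bigr)}{1-t-t^2},\qquad
\sum_{n\geq0}\widetilde D_nt^n=\frac1{1-2t}\cdot\frac{2R(t)}{R(t)+R(-t)} .
\]
Then $\dim\widetilde\cT_n\leq\widetilde D_n$ for all $n$. Moreover $\widetilde D_n=2\widetilde D_{n-1}$ for all even $n\geq2$.
\end{thm}

\begin{proof}
The graded spaces $\fv/\fv'$ and $\fu/\fu'$ are isomorphic. By \eqref{eq:hilbert} and \eqref{eq:Pu},
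\[
\frac1{P_{\fv'}}=\frac{P_\fu}{P_{\fu'}P_\fv}=R.
\]
The Lie algebra $\fv'$ is free, so $1-R$ counts its free generators by weight. Let $\widetilde\fk_0$ be the ideal of $\fv'$ generated by the generators of odd weight. The quotient $\fv'/\widetilde\fk_0$ is free on the generators of even weight. Hence
\[
P_{\widetilde\fk_0}=\frac{R_\ev}R,\qquad\text{where }R_\ev(t)=\tfrac12\bigl(R(t)+R(-t)\bigr).
\]
By Appendix \ref{app}\,(3), the invariants of $\widetilde\fk_0$ in $\widetilde\cH$ have Hilbert series
\[
\frac{P_\fv}{(1-t)P_{\widetilde\fk_0}}=\sum_n\widetilde D_nt^n .
\]

By Lemma \ref{lem:four} we have $\widetilde\fk_0\subset\widetilde\fk$. So the numbers \eqref{eq:four} of weight $n$ lie in a $\Q(i)$-vector space of dimension at most $\widetilde D_n$. Real numbers that are linearly independent over $\Q$ remain so over $\Q(i)$, and the bound follows. The recursion holds because $R/R_\ev-1$ is an odd series.
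\end{proof}

\begin{ex}
One finds
\[
R=1-t-t^2-2t^4-t^5-2t^6-2t^7-5t^8-4t^9-\cdots .
\]
The numbers $\widetilde D_0,\dots,\widetilde D_9$ are then $1,1,2,3,6,8,16,22,44,59$, which are the experimental dimensions recalled in \S\ref{sec:preface}.
\end{ex}

\appendix

\section{Free Lie algebras and invariants}\label{app}

Statements (1) and (2), and the Poincar\'e--Birkhoff--Witt theorem used in (3), can be found in \cite{Reu}.

\begin{enumerate}
\item A graded subalgebra of a free graded Lie algebra is free (Shirshov--Witt). Any minimal set of homogeneous generators of it is a free generating set.

\item If $\fg$ is free and the series $y(t)$ counts its free generators by weight, then $P_\fg=1/(1-y)$. For a graded ideal $\fl$ of any graded Lie algebra $\fg$, one has $P_\fg=P_\fl P_{\fg/\fl}$.

\item Let $G$ be the pro-unipotent group of a graded Lie algebra $\fg$, and let $\fl\subset\fg$ be a graded subalgebra, acting on $\cO(G)$ by translation on one side. Choose a graded complement $\mathfrak m$ of $\fl$. Multiplication identifies $G$ with the product of $\exp\fl$ and $\exp\mathfrak m$, in either order. Hence $\cO(G)^\fl$ is a polynomial algebra with Hilbert series $P_\fg/P_\fl$. Taking differentials at $1$ identifies its space of indecomposables with the graded dual of $\fg/\fl$. In particular, a graded subalgebra of $\cO(G)^\fl$ whose differentials span this dual is equal to $\cO(G)^\fl$.
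\end{enumerate}

\end{document}
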